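\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\DV}{Div}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}
\newcommand{\pd}{\partial}
\newcommand{\jp}[1]{[\![#1]\!]}
\newcommand{\BR}{\mathbb R}
\newcommand{\BE}{\mathbb E}
\newcommand{\BF}{\mathbb F}
\newcommand{\BG}{\mathbb G}
\newcommand{\BH}{\mathbb H}
\newcommand{\BV}{\mathbb V}
\newcommand{\BY}{\mathbb Y}
\newcommand{\CB}{\mathcal B}
\newcommand{\CH}{\mathcal H}
\newcommand{\bb}{\mathbf b}
\newcommand{\bff}{\mathbf f}
\newcommand{\bg}{\mathbf g}
\newcommand{\bh}{\mathbf h}
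\newcommand{\bk}{\mathbf k}
\newcommand{\bm}{\mathbf m}
\newcommand{\bn}{\mathbf n}
\newcommand{\br}{\mathbf r}
\newcommand{\bs}{\mathbf s}
\newcommand{\bt}{\boldsymbol\tau}
\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}
\newcommand{\bw}{\mathbf w}
\newcommand{\bC}{\mathbf C}
\newcommand{\bD}{\mathbf D}
\newcommand{\bG}{\mathbf G}
\newcommand{\bH}{\mathbf H}
\newcommand{\bM}{\mathbf M}
\newcommand{\bS}{\mathbf S}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}

\begin{document}
\title{\bf A short proof of local well-posedness for\\
the magnetohydrodynamics of two liquids}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Frolova and Shibata that two phase
magnetohydrodynamics with a sharp capillary interface is locally well-posed in
$H^1_p((0,T),L_q)\cap L_p((0,T),H^2_q)$, $2/p+N/q<1$. The Hanzawa transform is
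composed with a flow tangent to the reference interface, so that the linearized
problem has no drift term and does not depend on the data. The nonlinear terms
are estimated only once, for complex valued unknowns, and the contraction
property follows from Cauchy's inequality.
\end{abstract}

\section{Introduction}

Two viscous, incompressible, conducting liquids fill a domain
$\Omega\subset\BR^N$, $N\ge2$. A compact connected hypersurface $\Gamma$ of
class $C^3$ divides $\Omega$ into reference domains $\Omega_\pm$ with
$\pd\Omega_\pm=\Gamma\cup S_\pm$. The walls $S_\pm$ may be empty, have positive
distance from $\Gamma$, and have unit normals $\bn_\pm$. We write
$\dot\Omega=\Omega_+\cup\Omega_-$, and $\bn$ for the unit normal of $\Gamma$
pointing into $\Omega_-$. At time $t$ the liquids occupy domains
$\Omega_{t\pm}$, separated by
$$\Gamma_t=\{y+h(y,t)\bn(y)\mid y\in\Gamma\}.$$
This surface has unit normal $\bn_t$, normal velocity $V_{\Gamma_t}$ and mean
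curvature $\CH(\Gamma_t)=-\dv_{\Gamma_t}\bn_t$, and $\jp f=f_+-f_-$ is the jump
across it. The velocity $\bv$, pressure $\fp$ and magnetic field $\bH$ satisfy
\begin{equation}\label{mhd}
\left\{\begin{aligned}
\rho(\pd_t\bv+\bv\cdot\nabla\bv)-\DV\bS+\nabla\fp=0,\quad\dv\bv&=0
 &&\text{in }\Omega_{t\pm},\\
\mu\pd_t\bH-\alpha^{-1}\Delta\bH-\DV\bM&=0&&\text{in }\Omega_{t\pm},\\
\jp{\bS-\fp I}\bn_t=(\sigma\CH(\Gamma_t)-\fp_0)\bn_t,\quad\jp\bv=0,\quad
 V_{\Gamma_t}-\bv\cdot\bn_t&=0&&\text{on }\Gamma_t,\\
\jp\bC\bn_t=0,\quad\jp{\mu\dv\bH}=0,\quad\jp{\mu\bH}\cdot\bn_t=0,\quad
 (I-\bn_t\otimes\bn_t)\jp\bH&=0&&\text{on }\Gamma_t,\\
\bv=0,\quad\bn_\pm\cdot\bH=0,\quad(\curl\bH)\bn_\pm&=0&&\text{on }S_\pm,
\end{aligned}\right.
\end{equation}
and $\bv,\bH,h$ are prescribed at $t=0$. Here
$\bD(\bv)=\nabla\bv+(\nabla\bv)^\top$, $\curl\bH=\nabla\bH-(\nabla\bH)^\top$ and
$$\bS=\nu\bD(\bv)+\mu\bigl(\bH\otimes\bH-\tfrac12(\bH\cdot\bH)I\bigr),\quad
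\bM=\mu(\bv\otimes\bH-\bH\otimes\bv),\quad
\bC=\alpha^{-1}\curl\bH+\varsigma\bM.$$
The coefficients $\rho,\nu,\mu,\alpha$ are positive constants in each liquid,
$\sigma>0$ is the surface tension and $\fp_0$ is a given outside pressure. Both
signs $\varsigma=\pm1$ occur in \cite{FS}, and either is allowed here.

Free boundary problems for viscous resistive magnetohydrodynamics go back to
Padula and Solonnikov \cite{PS}, who treated a drop in vacuum in the $L_2$
setting. Frolova and Shibata \cite{FS} proved that \eqref{mhd} is locally
well-posed in the maximal $L_p$-$L_q$ class, for large fields and an initial
interface close to $\Gamma$. Oishi and Shibata \cite{OS} studied one liquid
without surface tension, with one more derivative on the velocity. Jing and Wang
\cite{JW}, following K\"ohne, Pr\"uss and Wilke \cite{KPW}, treated two
capillary liquids for $p=q$ and $N=3$ when the magnetic coefficients do not
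jump. As far as we know, the proof in \cite{FS} is the only one available for
\eqref{mhd}. It expands the normal and the curvature in charts, extends and
estimates each nonlinear term, and then repeats the estimates for differences.

The present proof is shorter for three reasons.
\begin{enumerate}
\item The kinematic condition contains the drift $\bv\cdot\nabla_\Gamma h$,
which is of top order and not small. In \cite{FS}, after \cite{PS}, a
regularized drift is put into the linear operator, and one needs a linear theory
that tracks the regularization parameter. We keep the regularized velocity of
\cite{PS}, but let the coordinates slide along its tangential part. The linear
operator is then fixed and has no drift. Following a regularized flow is a
familiar device for transport--diffusion equations \cite[Chapter 3]{BCD}.
\item One weak norm controls all products, and one chart-free expansion of the
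normal gives both the curvature and the kinematic condition.
\item The iteration map is holomorphic, so no differences have to be estimated.
This is the principle behind the theorem of Earle and Hamilton \cite{EH}.
Analyticity of such nonlinear terms is used systematically in \cite{PrS}.
\end{enumerate}
Apart from standard facts on function spaces, our only inputs are the two linear
theorems that \cite{FS} also imports, from \cite{SS} and \cite{FS1}. The first
is needed only in its special case without drift. No result proved in \cite{FS}
is used. We do borrow from \cite{FS} the reflection in time, the idea of
Lemma~\ref{lem:prod}(a), and the observation that the height must be controlled
before the magnetic field. The proof also gives a cubic bound for the solution,
and uniqueness without any bound on its norm.

We end with notation. We put $(\nabla\bu)_{ij}=\pd_ju_i$,
$(\DV\bM)_i=\sum_j\pd_jM_{ij}$, $(\bu\otimes\bw)_{ij}=u_iw_j$ and
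$\bu\cdot\bw=\sum_ju_jw_j$, with no complex conjugation. The Lebesgue, Sobolev
and Besov spaces $L_q$, $H^k_q$, $B^s_{q,p}$ are taken over $\dot\Omega$, phase
by phase, unless a domain is shown. We abbreviate
$$\CB=B^{2-2/p}_{q,p}(\dot\Omega),\qquad W^k=W^{k-1/q}_q(\Gamma),\qquad
\hat H^1_q=\{\varphi\in L_{q,\rm loc}(\Omega)\mid\nabla\varphi\in L_q(\Omega)\},$$
and $\chi_+$ is the indicator function of $\Omega_+$. Incompressibility
conditions $\dv\bff=0$ mean that $\int_\Omega\bff\cdot\nabla\varphi=0$ for all
$\varphi\in\hat H^1_{q'}$, $q'=q/(q-1)$. For compact or empty walls this says
that $\bff$ is divergence free, with $\jp\bff\cdot\bn=0$ and
$\bff\cdot\bn_\pm=0$.

\section{Hanzawa transform and statement of the main result}

\subsection{Hanzawa transform}

We make the assumptions under which the linear theorems are quoted in
\cite[Section 3]{FS}. The domain $\Omega$ is uniformly $C^3$, and the weak
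Neumann problem is uniquely solvable for the exponents $q$ and $q'$. For $q$
this means that for each $\bff\in L_q$ there is $u\in\hat H^1_q$, unique up to
a constant, with $\dv(\rho^{-1}\nabla u-\bff)=0$ and
$\|\nabla u\|_{L_q}\le C\|\bff\|_{L_q}$. Empty walls and compact $C^3$ walls
are examples. About the interface we assume one of the following.
\begin{itemize}
\item[(I)] The outside pressure $\fp_0$ is a constant, and the equilibrium
condition $\fp_0=\sigma\CH(\Gamma)$ of \cite{FS} holds.
\item[(II)] $\Gamma$ is of class $C^4$, and $\fp_0=\fp_0(y)$ is any function in
$C^1(\Gamma)$.
\end{itemize}
In case (I) the surface $\Gamma$ has constant mean curvature, so it is smooth by
elliptic regularity. Thus (I) is a special case of (II), which we assume from
now on.

Extend $\fp_0$ to a function in $C^1_c(\Omega)$, and $\bn$ to a field in
$C^3_c(\Omega)$ with $|\bn|\le1$. Put $P=I-\bn\otimes\bn$. Let $Eh$ solve
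$(\lambda_0-\Delta)Eh=0$ in $\BR^N\setminus\Gamma$ with $Eh=h$ on $\Gamma$,
where $\lambda_0>0$. We use only that $E$ is a real linear extension operator,
bounded from $W^k$ to $H^k_q$ for $k=1,2,3$. By interpolation it is bounded from
$B^{3-1/p-1/q}_{q,p}(\Gamma)$ to $B^{3-1/p}_{q,p}$. The Hanzawa transform is
$$\Xi_h(y,t)=y+(Eh)(y,t)\,\bn(y).$$
Fix $\delta>0$ so small that $\|Eh\|_{H^1_\infty}\le\delta$ implies
$|\nabla\Xi_h-I|\le1/4$. Then $\Xi_h(\cdot,t)$ is a bi-Lipschitz map of $\Omega$
onto itself which takes $\Omega_\pm$ to $\Omega_{t\pm}$.

\subsection{The equations on the fixed domain}

Let $X(\cdot,t)$ be $\Xi_h(\cdot,t)$, or another map close to the identity that
takes $\Omega_\pm$ to $\Omega_{t\pm}$ and is the identity outside $\supp\bn$.
Put
\begin{equation}\label{coef}
\begin{gathered}
F=\nabla X,\qquad A=F^{-1},\qquad K=(\det F)A,\\
\bm=(1+A^\top\bn\cdot A^\top\bn-\bn\cdot\bn)^{-1/2}A^\top\bn,\qquad
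Q=I-\bm\otimes\bm.
\end{gathered}
\end{equation}
Both traces of $\bm$ on $\Gamma$ equal $\bn_t\circ X$. Hence
$\CH(\Gamma_t)\circ X$ is the trace of $\CH^X=-\tr(\nabla\bm\,AQ)$. A
superscript $X$ on a differential expression means that each $\pd_j$ is replaced
by $\sum_kA_{kj}\pd_k$. Let $(\bu,\fq,\bG)=(\bv,\fp,\bH)\circ X$, and form
$\bS,\bM,\bC$ with $(\bu,\bG)$. By the chain rule, \eqref{mhd} becomes
\begin{equation}\label{fixed}
\left\{\begin{aligned}
\rho(\pd_t\bu+(\bu-\pd_tX)\cdot\nabla^X\bu)-\DV^X\bS^X+A^\top\nabla\fq=0,\quad
 \dv(K\bu)&=0&&\text{in }\dot\Omega,\\
\mu(\pd_t\bG-\pd_tX\cdot\nabla^X\bG)-\alpha^{-1}\Delta^X\bG-\DV^X\bM&=0
 &&\text{in }\dot\Omega,\\
\jp{\bS^X-\fq I}\bm=(\sigma\CH^X-\pi)\bm,\quad\jp\bu=0,\quad
 (\bu-\pd_tX)\cdot\bm&=0&&\text{on }\Gamma,\\
\jp{\bC^X}\bm=0,\quad\jp{\mu\dv^X\bG}=0,\quad\jp{\mu\bG}\cdot\bm=0,\quad
 Q\jp\bG&=0&&\text{on }\Gamma,\\
\bu=0,\quad\bn_\pm\cdot\bG=0,\quad(\curl\bG)\bn_\pm&=0&&\text{on }S_\pm,
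\end{aligned}\right.
\end{equation}
where $\pi$ is $\fp_0$ in the new coordinates. For $X=\Xi_h$ we have
$\pi=\fp_0$, and \eqref{fixed} is the transformed system studied in \cite{FS}.

\subsection{The local well-posedness theorem}

Initial data $(\bu_0,\bG_0,h_0)$ are called \emph{compatible} if, with
$X=\Xi_{h_0}$, they satisfy the last two lines of \eqref{fixed} and
\begin{equation}\label{compat}
\dv(K\bu_0)=0,\qquad\jp{\bu_0}=0,\qquad Q\jp{\bS^X}\bm=0.
\end{equation}

\begin{thm}\label{thm:main}
Let $2<p<\infty$, $N<q<\infty$, $2/p+N/q<1$ and $B>0$. There are $\epsilon>0$
and $T>0$, depending on $B$, with the following property. For all compatible
real data with
$$\|\bu_0\|_{\CB}+\|\bG_0\|_{\CB}\le B,\qquad
\|h_0\|_{B^{3-1/p-1/q}_{q,p}(\Gamma)}\le\epsilon,$$
problem \eqref{fixed} with $X=\Xi_h$ and
$(\bu,\bG,h)|_{t=0}=(\bu_0,\bG_0,h_0)$ has a unique solution on $J=(0,T)$ with
\begin{gather*}
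\bu,\bG\in H^1_p(J,L_q)\cap L_p(J,H^2_q),\qquad
\fq\in L_p(J,H^1_q+\hat H^1_q),\\
h\in H^1_p(J,W^2)\cap L_p(J,W^3),\qquad
\|Eh\|_{L_\infty(J,H^1_\infty)}\le\delta.
\end{gather*}
Pressures that differ by a function of $t$ are identified. With $C$ independent
of $B$,
$$\|(\bu,\bG)\|_{L_p(J,H^2_q)}+\|\pd_t(\bu,\bG)\|_{L_p(J,L_q)}
+\|h\|_{L_p(J,W^3)}+\|\pd_th\|_{L_p(J,W^2)}+\|\pd_th\|_{L_\infty(J,W^1)}
\le C(1+B)^3.$$
\end{thm}

\begin{remark}
This is the main theorem of \cite{FS}, with three hypotheses made precise. The
following comments explain why this is necessary. They are not used in the
proof.

(1) In \cite{FS} the compatibility conditions are printed on $\Gamma$ with the
normal $\bn$, which agrees with ours if $h_0=0$. For $h_0\ne0$ they must be read
on $\Gamma_0$, as above. Indeed $\bu,\bG$ and their gradients are continuous in
each phase up to $t=0$, so our conditions are necessary for a solution to exist.

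(2) If $\fp_0=\sigma\CH(\Gamma)$ is read as the definition of a function on
$\Gamma$, then (II) applies for $\Gamma\in C^4$, while for $\Gamma\in C^3$ the
statement can fail. Let $N=2$, let $k=-\CH(\Gamma)$, and let primes denote
arclength derivatives. Then
$$\CH(\Gamma_t)=\frac{(1+kh)(h''-k-k^2h)-2kh'^2-k'hh'}{((1+kh)^2+h'^2)^{3/2}}.$$
For almost every $t$, the function $h''$ is H\"older continuous, and by the
stress balance so is $\CH(\Gamma_t)$. Hence so is $k'hh'$. If $k'$ is H\"older
continuous on no arc, then $hh'=0$, and no solution starts from a nonconstant
$h_0$.

(3) In \cite{FS} the walls are first said to be $C^2$, but the proof rests on a
linear theorem for uniformly $C^3$ domains. Our argument never looks at the
walls, so it covers any walls for which Theorems \ref{thm:S} and \ref{thm:M}
hold. Class $C^2$ alone does not suffice. Let $\Omega\subset\BR^2$ be bounded
and simply connected, with boundary curvature H\"older continuous on no arc. A
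field in $H^2_q\subset C^{1,1-2/q}$ tangent to this wall must vanish on it. Now
let $\mu,\alpha$ have no jump, and take $\bv_0=0$, $h_0=0$,
$\bH_0=\nabla^\perp\psi_0$ with $0\le\psi_0\in C_c^\infty(\Omega_+)$,
$\psi_0\ne0$. Then $\dv\bH$ solves the homogeneous Neumann problem for the heat
equation and vanishes. So $\bH=\nabla^\perp\psi$, where
$\pd_t\psi+\bv\cdot\nabla\psi=(\alpha\mu)^{-1}\Delta\psi$ and
$\psi|_{\pd\Omega}=0$. Hopf's lemma gives $\bH\ne0$ on the wall, a
contradiction.
\end{remark}

\section{Linear theory}

\subsection{Function spaces}

From now on $p,q$ are as in Theorem \ref{thm:main}, $0<T\le1$, and functions may
be complex valued. Constants $C$ never depend on $T$. We put
\begin{gather*}
\BF=L_p(J,L_q),\qquad\BV=L_p(J,H^2_q)\cap L_\infty(J,H^1_q),\qquad
\BE=H^1_p(J,L_q)\cap L_p(J,H^2_q),\\
\BH=\{\eta\in H^1_p(J,W^2)\cap L_p(J,W^3)\mid\pd_t\eta\in L_\infty(J,W^1)\}.
\end{gather*}
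Each space carries the sum of the norms in its definition, and \emph{the norm of
$f$ in $\BE$ also includes $\|f(0)\|_\CB$}. Let $\BE_\BR$ be the space $\BE$ on
the whole time line, and let
$$\BY_\BR=H^{1/2}_p(\BR,L_q)\cap L_p(\BR,H^1_q).$$
Let $\BG_\BR$ consist of the fields in $H^1_p(\BR,L_q)$ that vanish outside
$\supp\bn$ and whose distributional divergence in $\Omega$ lies in $\BY_\BR$,
with the graph norm. The spaces $\BY$ and $\BG$ consist of the restrictions to
$J$, with the quotient norms. Finally fix $\theta\in(1/2,1-1/p)$, put
$\gamma=1-1/p-\theta>0$, and define the weak norm
$$\|f\|_*=\|f\|_{L_\infty(J,H^1_q)}
+\sup_{s\ne t}\frac{\|f(t)-f(s)\|_{L_q}}{|t-s|^\theta}.$$

We use the Sobolev embeddings $H^1_q\subset L_\infty$ and
$\CB\subset C^1_b(\overline{\Omega_\pm})$. We also use the trace theorem, by
which $\BE_\BR\subset C_b(\BR,\CB)$ and $f\mapsto f(0)$ has a bounded right
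inverse, and the mixed derivative theorem
$\BE_\BR\subset H^{1/2}_p(\BR,H^1_q)$. See \cite[Chapters 3 and 4]{PrS}.

\begin{lem}\label{lem:ext}
{\rm(a)} Each $f_0\in\CB$ is the initial value of some $f^*\in\BE_\BR$ of norm
at most $C\|f_0\|_\CB$. Each $f\in\BE$ has an extension $\tilde f\in\BE_\BR$ of
norm at most $C\|f\|_\BE$. Both operations preserve the absence of a jump on
$\Gamma$.

{\rm(b)} For $f\in\BE$,
\begin{equation}\label{emb}
\|f\|_{L_\infty(J,\CB)}+\|f\|_\BV+\|f\|_*+\|(f,\nabla f)\|_\BY\le C\|f\|_\BE,
\qquad\|f-f(0)\|_*\le CT^\gamma\|f\|_\BE.
\end{equation}
\end{lem}

\begin{proof}
(a) The trace theorem gives $f^*$. Suppose $\jp{f_0}=0$, and say that $\Omega_+$
lies in the bounded domain $D$ enclosed by $\Gamma$. Write $f_0=f_1+\chi_+f_2$,
where $f_1\in B^{2-2/p}_{q,p}(\BR^N)$ extends $f_{0-}$, and
$f_2\in B^{2-2/p}_{q,p}(D)$ vanishes on $\Gamma$. Such an $f_2$ belongs to
$(L_q(D),H^2_q(D)\cap H^1_{q,0}(D))_{1-1/p,p}$ by \cite{Gr}, so it has a lifting
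$f_2^*$ that vanishes on $\Gamma$. Take $f^*=f_1^*+\chi_+f_2^*$.

For $f\in\BE$, reflect $f-f(0)^*$ evenly about $t=T$, extend it by zero outside
$(0,2T)$, and add $f(0)^*$.

(b) By (a), the bounds in $L_\infty(J,\CB)$, $\BV$ and $\BY$ follow from the
embeddings above. Next,
$\|f(t)-f(s)\|_{L_q}\le|t-s|^{1-1/p}\|f\|_\BE$. Interpolating between $L_q$ and
$\CB$ gives $\|f(t)-f(0)\|_{H^1_q}\le CT^{1/2-1/p}\|f\|_\BE$. Since
$\gamma<1/2-1/p$, the bounds for the weak norm follow.
\end{proof}

\subsection{The two phase Stokes problem}

\begin{thm}[Shibata and Saito \cite{SS}]\label{thm:S}
Let $\bu_0\in\CB$, $h_0\in B^{3-1/p-1/q}_{q,p}(\Gamma)$, $\bff_1\in\BF$,
$\bg\in\BG$, $d\in\BV$ and $\bh_1\in\BY$. Suppose that $\dv(\bu_0-\bg(0))=0$,
that $\jp{\bu_0}=0$ and $P\jp{\nu\bD(\bu_0)\bn-\bh_1(0)}=0$ on $\Gamma$, and
that $\bu_0=0$ on $S_\pm$. Then
\begin{equation}\label{linS}
\left\{\begin{aligned}
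\rho\pd_t\bu-\DV(\nu\bD(\bu))+\nabla\fq=\bff_1,\quad\dv(\bu-\bg)&=0
 &&\text{in }\dot\Omega,\\
\jp{\nu\bD(\bu)-\fq I}\bn-\sigma(\Delta_\Gamma\eta)\bn=\jp{\bh_1},\quad
 \jp\bu=0,\quad\pd_t\eta-\bu\cdot\bn&=\jp d&&\text{on }\Gamma,
\end{aligned}\right.
\end{equation}
with $\bu=0$ on $S_\pm$ and $(\bu,\eta)|_{t=0}=(\bu_0,h_0)$, has a unique
solution $\bu\in\BE$, $\eta\in\BH$, $\fq\in L_p(J,H^1_q+\hat H^1_q)$, and
$$\|\bu\|_\BE+\|\eta\|_\BH\le C\bigl(\|\bu_0\|_\CB
+\|h_0\|_{B^{3-1/p-1/q}_{q,p}(\Gamma)}+\|\bff_1\|_\BF+\|\bg\|_\BG+\|d\|_\BV
+\|\bh_1\|_\BY\bigr).$$
\end{thm}

\subsection{The two phase problem for the magnetic field}

\begin{thm}[Frolova and Shibata \cite{FS1}]\label{thm:M}
Let $\bG_0\in\CB$, $\bff_2\in\BF$, $\bh_2,h_3\in\BY$ and $k_1,\bk_2\in\BE$, with
$\jp{\bh_2}$ and $\jp{\bk_2}$ tangent to $\Gamma$. Suppose that $\bG_0$
satisfies, at $t=0$, the interface and wall conditions of the problem
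\begin{equation}\label{linM}
\left\{\begin{aligned}
\mu\pd_t\bG-\alpha^{-1}\Delta\bG&=\bff_2&&\text{in }\dot\Omega,\\
\jp{\alpha^{-1}\curl\bG}\bn=\jp{\bh_2},\quad\jp{\mu\dv\bG}&=\jp{h_3}
 &&\text{on }\Gamma,\\
\jp{\mu\bG}\cdot\bn=\jp{k_1},\quad P\jp\bG&=\jp{\bk_2}&&\text{on }\Gamma,\\
\bn_\pm\cdot\bG=0,\quad(\curl\bG)\bn_\pm&=0&&\text{on }S_\pm.
\end{aligned}\right.
\end{equation}
Then \eqref{linM} has a unique solution $\bG\in\BE$ with $\bG(0)=\bG_0$, and
$$\|\bG\|_\BE\le C\bigl(\|\bG_0\|_\CB+\|\bff_2\|_\BF+\|(\bh_2,h_3)\|_\BY
+\|(k_1,\bk_2)\|_\BE\bigr).$$
\end{thm}

\begin{remark}
These theorems are usually stated with data defined on $\Omega\times\BR$ and
weighted exponentially in time, as in \cite[Section 3]{FS}. To pass to the form
above, extend the data in time by the definition of $\BY$ and $\BG$ or by Lemma
\ref{lem:ext}, and multiply by a fixed cut-off function of $t$. A jump $\jp f$
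is the trace of the difference of extensions of $f_+$ and $f_-$ to $\Omega$. The
bound for $\pd_t\eta$ in $L_\infty(J,W^1)$ comes from the last equation of
\eqref{linS} and \eqref{emb}. Complex data are allowed by linearity.
\end{remark}

\section{Estimates of the nonlinear terms}

\subsection{Products}

\begin{lem}\label{lem:prod}
{\rm(a)} $\|af\|\le C\|a\|_*\|f\|$ for each of the norms $\|\cdot\|_*$,
$\|\cdot\|_\BF$, $\|\cdot\|_\BY$. The same holds in $\BY_\BR$ if $a$ is extended
by $a(0)$ for $t<0$ and by $a(T)$ for $t>T$.

{\rm(b)} $\|fg\|_\BE\le C(\|f\|_*\|g\|_\BE+\|f\|_\BE\|g\|_*)$ and
$\|fg\|_\BV\le C\|f\|_\BV\|g\|_\BV$.
\end{lem}

\begin{proof}
Since $q>N$, the space $H^1_q\subset L_\infty$ is an algebra, and
$$\|fg\|_{\mathcal X}\le
C(\|f\|_{H^1_q}\|g\|_{\mathcal X}+\|f\|_{\mathcal X}\|g\|_{H^1_q})
\qquad\text{for }\mathcal X=H^2_q,\ \CB$$
(for $\CB$, see \cite[Corollary 2.86]{BCD}). With the Leibniz rule in $t$ this
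gives everything except the bound in $H^{1/2}_p(\BR,L_q)$. The norm of that
space is equivalent to
$\|f\|_{L_p(\BR,L_q)}+\||D_t|^{1/2}f\|_{L_p(\BR,L_q)}$
\cite[Chapter V, \S3]{St}. By density we may take $f$ smooth in $t$, and then
$$|D_t|^{1/2}(af)(t)-a(t)\,|D_t|^{1/2}f(t)
=c\int_\BR\frac{(a(t)-a(s))f(s)}{|t-s|^{3/2}}\,ds.$$
The $L_q$ norm of the integrand is at most
$C\|a\|_*\min(1,|t-s|^\theta)|t-s|^{-3/2}\|f(s)\|_{H^1_q}$. This kernel is
integrable because $\theta>1/2$, and Young's inequality completes the proof.
\end{proof}

\subsection{Sliding coordinates}

We may assume $B\ge1$ and $\epsilon\le1$. Two parameters $\kappa\in(0,1)$ and
$R\ge1$ will be chosen in Section \ref{sec:5}. We use the following conventions,
all uniform in the initial data and in the unknown $z$ introduced below.
\begin{itemize}
\item $C$ is independent of $B,\kappa,R,T,\epsilon$.
\item $O(1)$ is bounded by a constant depending on $B,\kappa,R$, but not on
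$T,\epsilon$.
\item $o(1)$ tends to zero as $T+\epsilon\to0$, for fixed $B,\kappa,R$.
\end{itemize}
We always take $T+\epsilon$ below a threshold depending on $B,\kappa,R$.

Extend $\bu_0|_{\Omega_+}$ to $\BR^N$ and mollify it. Since $2-2/p>1$, a scale
depending only on $B$ and $\kappa$ gives a real field $\bw$ with
\begin{equation}\label{w}
\|\bw-\bu_0\|_{H^1_q(\Omega_+)}\le\kappa,\qquad\|\bw\|_{H^1_q(\BR^N)}\le CB,
\qquad\|\bw\|_{H^4_q(\BR^N)}=O(1).
\end{equation}
The field
$$\bb=(\bn\cdot\bn)\bw-(\bw\cdot\bn)\bn$$
is supported in $\supp\bn$, is $O(1)$ in $C^3$, and equals $P\bw$ on $\Gamma$.
Its flow $\Phi_t$ therefore preserves $\Gamma$ and $\Omega_\pm$. By the uniform
continuity of $\nabla^3\bn$,
\begin{equation}\label{flow}
\sup_{|t|\le T}\bigl(\|\Phi_t-{\rm id}\|_{C^3}+\|\bn\circ\Phi_t-\bn\|_{C^3}
+\|\bb\circ\Phi_t-\bb\|_{C^2}\bigr)=o(1).
\end{equation}
Hence composition with $\Phi_{\pm t}$ has norm at most $C$ on $H^k_q$ and $W^k$
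for $k\le3$. Moreover
\begin{equation}\label{chain}
\pd_t(f\circ\Phi_{\pm t})=(\pd_tf\pm\bb\cdot\nabla f)\circ\Phi_{\pm t},
\end{equation}
with $\nabla_\Gamma$ in place of $\nabla$ for functions on $\Gamma$. So this
composition preserves the regularity classes of Theorem \ref{thm:main} and the
initial values.

We take $\eta=h\circ\Phi_t$ as the new height, and use the coordinates
\begin{equation}\label{X}
X=\Xi_h\circ\Phi_t=\Phi_t+\zeta\,\bn\circ\Phi_t,\qquad
\zeta=(Eh)\circ\Phi_t,\qquad\pi=\fp_0\circ\Phi_t.
\end{equation}
A triple $(\bu,\fq,\bG)$ solves \eqref{fixed} in these coordinates if and only
if $(\bu,\fq,\bG)\circ\Phi_{-t}$ solves it for $\Xi_h$. Indeed, both statements
say that the same fields solve \eqref{mhd}.

Let $Z$ be the closed affine space of complex triples
$z=(\bu,\eta,\bG)\in\BE\times\BH\times\BE$ with $z(0)=(\bu_0,h_0,\bG_0)$ and
$\jp\bu=0$. We use the norm
$$\|z\|=\|\bu\|_\BE+\|\eta\|_\BH+\frac\kappa B\|\bG\|_\BE.$$
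\emph{For the rest of this section, $z\in Z$ and $\|z\|<3R$.} We define $X$ by
\eqref{X} with $h=\eta\circ\Phi_{-t}$. In \eqref{coef}, $K$ is a polynomial in
$F$, and we define $A$ and the inverse square root by their power series at $I$
and at $1$.

Call a function $a$ \emph{small} if
$$\|a\|_*=o(1)\quad\text{and}\quad\|a\|_\BE\le C\|\eta\|_\BH+o(1),$$
and \emph{negligible} if $\|a\|_\BE=o(1)$. Negligible functions are small. Since
$\|(\bn,\nabla\bn)\|_\BE\le C$, both classes are stable under multiplication by
$\bn$ and $\nabla\bn$. By Lemma \ref{lem:prod} and induction,
$$\|a_1\cdots a_k\|_\BE\le k\,(C\max_j\|a_j\|_*)^{k-1}\max_j\|a_j\|_\BE.$$
Hence a convergent power series, evaluated at small functions, converges in
$\BE$ uniformly in $z$, and \emph{its part of degree at least two is
negligible}.

\begin{lem}\label{lem:coef}
Let $\bt=(\bn\cdot\bn)P\nabla\zeta$, so that $\bt=\nabla_\Gamma\eta$ on
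$\Gamma$. The functions $\nabla\zeta$, $\bt$, $F-I$, $A-I$, $K-I$, $\bm-\bn$ and
$Q-P$ are small. Moreover $\|\pd_tX\|_\BV=O(1)$,
$\|Eh\|_{L_\infty(J,H^1_\infty)}=o(1)$, and
\begin{equation}\label{exp}
\pd_tX=\bb+(\pd_t\zeta)\bn+\br,\qquad\bm=\bn-\bt+\bs,\qquad
\|\br\|_\BV+\|\bs\|_\BE=o(1).
\end{equation}
\end{lem}

\begin{proof}
We have $\|\eta(t)\|_{W^2}\le C\epsilon+T^{1-1/p}\|\eta\|_\BH=o(1)$, which gives
the bound for $Eh$. By \eqref{chain},
$$\pd_th=(\pd_t\eta-\bb\cdot\nabla_\Gamma\eta)\circ\Phi_{-t},\qquad
\pd_t\zeta=(E\pd_th+\bb\cdot\nabla Eh)\circ\Phi_t.$$
The bounds for $E$ therefore give
$$\|\zeta\|_{L_p(J,H^3_q)}\le C\|\eta\|_\BH,\quad
\|\zeta\|_{L_\infty(J,H^2_q)}=o(1),\quad\|\pd_t\zeta\|_\BV=O(1),\quad
\|\zeta(0)\|_{B^{3-1/p}_{q,p}}\le C\epsilon.$$
In particular $\|\pd_t\zeta\|_{L_p(J,H^1_q)}\le T^{1/p}O(1)$. Thus $\zeta$ is
negligible and $\|\nabla\zeta\|_\BE\le C\|\eta\|_\BH+o(1)$. By \eqref{emb},
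$\|\nabla\zeta\|_*\le C\epsilon+T^\gamma O(1)$. So $\nabla\zeta$ and $\bt$ are
small.

Write $X=y+\zeta\bn+\psi$, where $\psi=\Phi_t-y+\zeta(\bn\circ\Phi_t-\bn)$. Then
$\psi(0)=0$ and $\pd_t\psi=\bb+\br$, with
$$\br=(\bb\circ\Phi_t-\bb)+\pd_t\zeta\,(\bn\circ\Phi_t-\bn)
+\zeta\,(\bb\cdot\nabla\bn)\circ\Phi_t.$$
By \eqref{flow}, $\|\br\|_\BV+\|\psi\|_{L_p(J,H^3_q)}=o(1)$. This proves the
assertions on $\pd_tX$. Also $\|\pd_t\nabla\psi\|_\BF\le T^{1/p}O(1)$, so
$\nabla\psi$ is negligible. Writing $\equiv$ for equality up to negligible
terms, we obtain in turn
\begin{gather*}
F\equiv I+\bn\otimes\nabla\zeta,\qquad A\equiv I-\bn\otimes\nabla\zeta,\qquad
A^\top\bn\equiv\bn-(\bn\cdot\bn)\nabla\zeta,\\
(1+A^\top\bn\cdot A^\top\bn-\bn\cdot\bn)^{-1/2}
\equiv1+(\bn\cdot\bn)(\bn\cdot\nabla\zeta).
\end{gather*}
The product of the last two relations is $\bm\equiv\bn-\bt$. The remaining
assertions follow.
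\end{proof}

\subsection{The nonlinear terms}

Put $\Lambda=I+(\bn-\bm)\otimes\bm$, and define the data $\mathcal N(z)$ by
\begin{align*}
\bff_1&=\rho\pd_t\bu-\DV(\nu\bD(\bu))
 -F^\top\{\rho\pd_t\bu+\rho(\bu-\pd_tX)\cdot\nabla^X\bu-\DV^X\bS^X\},\\
\bg&=(I-K)\bu,\\
d&=\chi_+\{(\bw-\bu)\cdot\bt+(\bu-\pd_tX)\cdot\bs-\br\cdot(\bn-\bt)\},\\
\bh_1&=\nu\bD(\bu)\bn-\Lambda\bS^X\bm
 +\chi_+\bigl\{\sigma\tr\bigl(\nabla\bm\,(P-AQ)-\nabla(\bn+\bs)P\bigr)
 -\pi\bigr\}\bn,\\
\bff_2&=\alpha^{-1}(\Delta^X\bG-\Delta\bG)+\mu\,\pd_tX\cdot\nabla^X\bG
 +\DV^X\bM,\\
\bh_2&=P\{\alpha^{-1}(\curl\bG)\bn-\bC^X\bm\},\qquad
 h_3=\mu(\dv\bG-\dv^X\bG),\\
k_1&=\mu\bG\cdot(\bn-\bm),\qquad\bk_2=P(P-Q)\bG.
\end{align*}

\begin{lem}\label{lem:equiv}
If $z$ is real, then $(z,\fq)$ solves \eqref{fixed} if and only if it solves the
problems of Theorems \ref{thm:S} and \ref{thm:M} with the data $\mathcal N(z)$.
For every $z$, these data satisfy the compatibility conditions of those
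theorems.
\end{lem}

\begin{proof}
In $\dot\Omega$ we have only multiplied the momentum equation by $F^\top$ and
rearranged terms. On $\Gamma$ we have $\zeta=\eta$,
$\bb\cdot\bn=\bt\cdot\bn=0$ and $\bb\cdot\bt=\bw\cdot\bt$. So \eqref{exp} gives
$$(\bu-\pd_tX)\cdot\bm=\bu\cdot\bn-\pd_t\eta+\jp d,$$
which settles the kinematic condition. Since
$\Delta_\Gamma\eta=\tr(\nabla\bt\,P)$, the expansion \eqref{exp} also gives
$$\CH^X-\Delta_\Gamma\eta
=\tr\bigl(\nabla\bm\,(P-AQ)-\nabla(\bn+\bs)P\bigr).$$
On $\Gamma$ the matrix $\Lambda$ has no jump, is invertible and maps $\bm$ to
$\bn$. Multiplying the stress condition of \eqref{fixed} by $\Lambda$ therefore
gives that of \eqref{linS}.

The vectors $\jp{\bC^X}\bm$ and $Q\jp\bG$ are orthogonal to $\bm$, the first by
antisymmetry. As $\bm\cdot\bn\ne0$, each vanishes if and only if its image under
$P$ does. Since $P(\curl\bG)\bn=(\curl\bG)\bn$, this gives the conditions with
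$\bh_2$ and $\bk_2$. Those with $h_3$ and $k_1$ are immediate.

For every $z$, the jumps of $\bh_2$ and $\bk_2$ are tangential. At $t=0$ we have
$X=\Xi_{h_0}$ and $z$ is real, so the same algebra applies to the compatibility
conditions. In particular, \eqref{compat} says that $\jp{\bS^X}\bm$ is parallel
to $\bm$, whence $P\Lambda\jp{\bS^X}\bm=0$.
\end{proof}

\begin{prop}\label{prop:est}
The data $\mathcal N(z)$ satisfy
\begin{align*}
\|(\bff_1,\bff_2)\|_\BF+\|\bg\|_\BG&=o(1),&
\|(\bh_1,\bh_2,h_3)\|_\BY&\le CB^2+o(1),\\
\|d\|_\BV&\le C\kappa\|\eta\|_\BH+o(1),&
\|(k_1,\bk_2)\|_\BE&\le CB\|\eta\|_\BH+o(1).
\end{align*}
In these spaces, $\mathcal N(z)$ is holomorphic along every complex line in $Z$,
within the ball $\|z\|<3R$.
\end{prop}

\begin{proof}
We use \eqref{emb} and Lemmas \ref{lem:prod} and \ref{lem:coef} throughout. By
\eqref{emb} and \eqref{w},
\begin{equation}\label{weak}
\|(\bu,\bG)\|_*\le CB+o(1),\qquad\|\chi_+(\bw-\bu)\|_*\le\kappa+o(1).
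\end{equation}

\emph{The terms $\bff_1,\bff_2$.} Each summand is of one of two kinds. The first
is a small function times $\pd_t\bu$, $\nabla^2\bu$ or $\nabla^2\bG$, and is
$o(1)$ in $\BF$. The second is a product of a coefficient that is $O(1)$ in
$L_\infty$, one of $\nabla A,\pd_tX,\bu,\bG$, and one of $\nabla\bu,\nabla\bG$.
The last factor is $O(1)$ in $L_\infty$, so the product is $O(1)$ in
$L_\infty(J,L_q)$, hence $T^{1/p}O(1)$ in $\BF$.

\emph{The term $\bg$.} Extend $K$ by its values at $0$ and $T$, and let
$\tilde\bu$ be the extension of $\bu$ from Lemma \ref{lem:ext}. It has no jump,
so $\tilde\bu(t)\in H^1_q(\Omega)$ for all $t$. As $X$ is Lipschitz in $\Omega$,
Piola's identity $\sum_k\pd_kK_{kj}=0$ holds in the sense of distributions in
all of $\Omega$. It is a polynomial identity, valid also for complex $X$. Hence
$$\dv\bigl((I-K)\tilde\bu\bigr)=\tr\bigl(\nabla\tilde\bu\,(I-K)\bigr)
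\quad\text{in }\Omega\times\BR,$$
and $\|\bg\|_\BG\le C(\|I-K\|_*+\|\pd_tK\|_\BF)\|\bu\|_\BE$. This is $o(1)$,
because $\|\pd_tK\|_\BF\le CT^{1/p}\|\pd_tX\|_\BV$.

\emph{The terms $\bh_1,\bh_2,h_3$.} The summands that are linear in $\nabla\bu$
or $\nabla\bG$, and those in $\nabla\bm\,(P-AQ)$, combine into products
$a\nabla f$ with $a$ small and $\|f\|_\BE=O(1)$. These products and $\nabla\bs$
are $o(1)$ in $\BY$. The terms $\tr(\nabla\bn\,P)\bn$ and $\pi\bn$ are at most
$C+o(1)$ in $\BY$, since $\|\pi\|_*\le C+T^{1-\theta}O(1)$. What remains is
quadratic in $(\bu,\bG)$ and contains the factor $\bm$. By \eqref{coef},
$\bm=\bn+a\bn$ with a small matrix $a$, so $\|\bm\|_\BY\le C$. By \eqref{weak}
this part is at most $CB^2+o(1)$.

\emph{The terms $d,k_1,\bk_2$.} If $a$ is small and $\|f\|_\BE=O(1)$, then
$$\|af\|_\BE\le C\|f\|_*\|\eta\|_\BH+o(1)$$
by Lemma \ref{lem:prod}(b). With \eqref{weak}, this bounds $k_1$, $\bk_2$ and
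$\chi_+(\bw-\bu)\cdot\bt$. The other two terms of $d$ are $o(1)$ in the algebra
$\BV$, by \eqref{exp}.

\emph{Holomorphy.} The functions $\bt$, $F-I$, $\pd_tX$ and $\br$ are continuous
affine functions of $\eta$. The functions $A-I$, $\bm$ and $\bs$ are holomorphic
with values in $\BE$, being given by uniformly convergent power series. Each
datum other than $\bg$ is obtained from these and from $\bu,\bG$ by the bounded
linear and multilinear operations just used. Finally, on a complex line $\bg$ is
a polynomial with values in $\BG$.
\end{proof}

\section{Completion of the proof of Theorem \ref{thm:main}}\label{sec:5}

For $z\in Z$ with $\|z\|<3R$, let $\Psi(z)\in Z$ be the solution given by
Theorems \ref{thm:S} and \ref{thm:M} for the data $\mathcal N(z)$ and
$(\bu_0,h_0,\bG_0)$. By Lemma \ref{lem:equiv} and Proposition \ref{prop:est},
the map $\Psi$ is well defined, is holomorphic along complex lines, and takes
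real points to real points. Because of the weight $\kappa/B$ in the norm,
\begin{equation}\label{self}
\|\Psi(z)\|\le C_0\bigl(B^2+\kappa\|z\|\bigr)+o(1),
\end{equation}
where $C_0\ge1$ is independent of $B,\kappa,R,T,\epsilon$.

The space $Z$ contains a real point of norm at most $CB$. Indeed, take $\bu_0^*$
and $\bG_0^*$ from Lemma \ref{lem:ext}. For the height take the trace on
$\Gamma$ of $e^{-t(1-\Delta)^{1/2}}\tilde h_0$, where $\tilde h_0$ is an
extension of $h_0$ in
$B^{3-1/p}_{q,p}(\BR^N)=(H^2_q(\BR^N),H^3_q(\BR^N))_{1-1/p,p}$. Enlarge $C_0$ so
that it exceeds this constant $C$, and choose
$$\kappa=\frac1{9C_0},\qquad R=3C_0B^2.$$
Then fix $\epsilon$ and $T$ so small that the term $o(1)$ in \eqref{self} is at
most $R/3$ and $\|Eh\|_{L_\infty(J,H^1_\infty)}\le\delta$, on $(0,T)$ and on
every shorter interval $(0,t)$. On all these intervals,
\begin{equation}\label{inside}
\|z\|<3R\quad\Longrightarrow\quad\|\Psi(z)\|\le R.
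\end{equation}

\emph{Existence.} Let $z_0\ne z_1$ be points of $Z$ of norm at most $R$. By
\eqref{inside}, the function $\varphi(\lambda)=\Psi(z_0+\lambda(z_1-z_0))$ is
holomorphic and bounded by $R$ at all points whose distance from $[0,1]$ is less
than $2R/\|z_1-z_0\|$. Cauchy's inequality gives
$\|\varphi'\|\le\frac12\|z_1-z_0\|$ on $[0,1]$, and so
$$\|\Psi(z_1)-\Psi(z_0)\|\le\tfrac12\|z_1-z_0\|.$$
Thus $\Psi$ has exactly one fixed point $z=(\bu,\eta,\bG)$ with $\|z\|\le R$. It
is real, since the iteration can start at a real point. Let $\fq$ be its
pressure. By Lemma \ref{lem:equiv}, $(\bu,\fq,\bG,\eta)\circ\Phi_{-t}$ is a
solution as required in Theorem \ref{thm:main}.

\emph{The bound.} We have
$\|\bu\|_\BE+\|\eta\|_\BH+\|\bG\|_\BE\le BR/\kappa\le CB^3$. By \eqref{chain},
composition with $\Phi_{-t}$ produces only two new terms. The first is
$\bb\cdot\nabla(\bu,\bG)$, which is $T^{1/p}O(1)$ in $\BF$. The second is
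$\bb\cdot\nabla_\Gamma\eta$, the trace of $\bb\cdot\nabla\zeta$. Since
$\nabla\zeta$ is small and $\|\bb\|_*\le CB$, we have
$\|\bb\cdot\nabla\zeta\|_\BV\le CBR+o(1)$. After a last reduction of $T$ and
$\epsilon$, the stated estimate follows.

\emph{Uniqueness.} Take any solution $(\bu',\fq',\bG',h')$ in the class of
Theorem \ref{thm:main}, and put $z'=(\bu',h',\bG')\circ\Phi_t$. Its kinematic
condition reads
$$\pd_th'=\frac{\bu'\cdot\bm'}{\bn\cdot\bm'},$$
where the denominator is bounded below because $|\nabla\Xi_{h'}-I|\le1/4$. Since
$\bu'\in C([0,T],H^1_q)$ and $h'\in C([0,T],W^2)$, it follows that
$\pd_th'\in C([0,T],W^1)$, with an initial value determined by the data. By
\eqref{chain} the same holds for $\pd_t(h'\circ\Phi_t)$.

Hence $z'\in Z$, and the norm $\ell(t)$ of its restriction to $(0,t)$ is
continuous in $t$. The limit of $\ell(t)$ as $t\to0$ depends only on the data.
It is therefore the same as for $z$, and is at most $R$. Whenever $\ell(t)<3R$,
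Lemma \ref{lem:equiv} and linear uniqueness show that $z'$ is a fixed point of
$\Psi$ on $(0,t)$, so $\ell(t)\le R$ by \eqref{inside}. By continuity
$\ell(T)\le R$, and therefore $z'=z$. The pressures agree by Theorem
\ref{thm:S}. This proves Theorem \ref{thm:main}. \qed

\end{document}
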